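\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}

\title[Geodesics realizing the width of the distance function]{The minimizing geodesics that realize the min-max width of the distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many minimizing geodesics are needed to realize the min-max width of the distance function on a sphere? Montezuma and Ribeiro showed that five suffice for an embedded two-sphere, and three for a Riemannian two-sphere without stable closed geodesics. We prove that $n+1$ suffice for every embedded $n$-sphere in every complete Riemannian manifold, together with a Morse index bound. The number $n+1$ is optimal, even in positive curvature. For an arbitrary Riemannian two-sphere we also determine the lowest positive critical value of the distance, and show that every critical pair at that level needs at most three geodesics.
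\end{abstract}

\maketitle

\section{Introduction}

Min-max constructions attach to a Riemannian manifold numbers, called widths, which are critical values of geometric functionals. Once a width is known to be critical, one wants to describe the objects that realize it. For a smooth function, the basic principle is that $m$-parameter families detect a critical point of Morse index at most $m$; see \cite{LS} and \cite{Gho}.

Ambrozio, Montezuma and Santos \cite{AMS} developed a min-max theory for the distance between two points of an embedded circle, and Montezuma and Ribeiro \cite{MR} extended it to two-spheres. These widths are studied further in \cite{AMM} and \cite{MR2}. The distance is not smooth, and a critical pair of points may be held in equilibrium by several minimizing geodesics. By \cite{MR}, five geodesics always suffice on a two-sphere, and three suffice for the intrinsic width if there are no stable closed geodesics. To our knowledge, these were the best available bounds.

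How many geodesics are really needed, and what is the role of the stability hypothesis? We answer the first question in every dimension and codimension, and the second for all Riemannian two-spheres.

\subsection{The width of an embedded sphere}\label{ss-intro-embedded}

Let $\Sigma$ be a closed, smoothly embedded submanifold of a complete connected Riemannian manifold $(M,g)$. We allow $\Sigma=M$, the \emph{intrinsic case}. Write $P=\Sigma\times\Sigma$, and let $D(x,y)=\dist(x,y)$ be the restriction to $P$ of the distance of $M$.

\begin{defi}\label{def-width}
Suppose that $\Sigma$ is an oriented $n$-sphere, $n\geq1$. A sweepout is a continuous map $\phi=(\phi_1,\phi_2):S^n\to P$ with $\deg\phi_1+\deg\phi_2=1$. The width of $\Sigma$ is
$$W_d(\Sigma)=\inf_\phi\,\max_{S^n}D\circ\phi,$$
the infimum being taken over all sweepouts.
\end{defi}

For $n=2$ this is the width of \cite{MR}. Indeed, the space of unordered pairs is then $\mathbb{CP}^2$, and the homotopy class of $\{\phi_1,\phi_2\}$ is $\deg\phi_1+\deg\phi_2$ times the generator represented by $x\mapsto\{x,x_0\}$.

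Given a unit speed geodesic $\gamma:[0,a]\to M$ from $x\in\Sigma$ to $y\in\Sigma$, put $\nu_\gamma=(-\gamma'(0),\gamma'(a))$, and let $\nu_\gamma^T$ be its orthogonal projection to $T_x\Sigma\times T_y\Sigma$.

\begin{defi}[\cite{AMS}, \cite{MR}]
Distinct minimizing geodesics $\gamma_1,\dots,\gamma_k$ from $x$ to $y\neq x$ are simultaneously stationary if there are weights $c_i>0$ with $\sum c_i=1$ and $\sum c_i\nu_{\gamma_i}^T=0$. If such geodesics exist, $(x,y)$ is a critical pair and $D(x,y)$ is a positive critical value.
\end{defi}

This agrees with the notion of critical point in \cite{MR}, by Proposition 1.6 of that paper. Carath\'eodory's theorem allows one to take $k\leq 2\dim\Sigma+1$, which is where the number five comes from.

Let $\Gamma$ denote a simultaneously stationary set together with its weights. Let $\mathcal V$ be the space of tuples $V=(V_1,\dots,V_k)$ of smooth vector fields along the $\gamma_i$ that have a common boundary value $w=(w_1,w_2)\in T_x\Sigma\times T_y\Sigma$. The first variation of the length $L(\gamma_i)$ is $\lambda_i(V)=g(w,\nu_{\gamma_i})$. The second variation of $\sum c_iL(\gamma_i)$ is
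$$\mathcal Q(V)=\sum_{i=1}^kc_i\Big(\int_0^a\big(|(V_i^\perp)'|^2-Rm(V_i,\gamma_i',\gamma_i',V_i)\big)\,ds+g\big(II(w),\nu_{\gamma_i}\big)\Big).$$
Here $V_i^\perp$ is the part of $V_i$ normal to $\gamma_i$, $II$ is the second fundamental form of $\Sigma$, and $II(w)=(II(w_1,w_1),II(w_2,w_2))$.

\begin{defi}
Let $\mathcal V_0=\{V\in\mathcal V:\lambda_1(V)=\dots=\lambda_k(V)=0\}$. The total index of $\Gamma$ is
$$\ind(\Gamma)=\dim\operatorname{span}\{\nu^T_{\gamma_1},\dots,\nu^T_{\gamma_k}\}+\operatorname{index}(\mathcal Q|_{\mathcal V_0}).$$
\end{defi}

If $k=1$, then $\gamma_1$ is a free boundary geodesic and $\ind(\Gamma)$ is its free boundary index. In the intrinsic case $k\geq2$. If moreover $k=2$, then $\gamma_1\cup\gamma_2$ is a closed geodesic and $\ind(\Gamma)$ is one plus its Morse index.

Our first main result needs no geometric hypothesis.

\begin{thm}\label{thm-A}
Let $\Sigma$ be a smoothly embedded $n$-sphere in a complete Riemannian manifold. Then $W_d(\Sigma)>0$, and some pair of points of $\Sigma$ at distance $W_d(\Sigma)$ is joined by a set $\Gamma$ of $k$ simultaneously stationary minimizing geodesics with
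$$k\leq n+1\qquad\text{and}\qquad\ind(\Gamma)\leq n.$$
\end{thm}

For $n=2$, this replaces five by three in Theorem 1.7 of \cite{MR}. In the intrinsic case it gives the following.

\begin{cor}
Every Riemannian two-sphere has a pair of points at distance $W_d$ that is joined either by two minimizing geodesics forming a closed geodesic of index at most one, or by three simultaneously stationary minimizing geodesics for which $\mathcal Q\geq0$ on $\mathcal V_0$.
\end{cor}

The case $n=1$ answers affirmatively a question from the subsection \emph{Perspectives} of \cite{AMS}. Every smoothly embedded totally convex disc in a surface contains a free boundary minimizing geodesic of index at most one, or a simultaneously stationary pair of minimizing geodesics. In \cite{AMS} this is obtained in the absence of stable free boundary geodesics.

The bound on $k$ cannot be lowered. For $n=2$ this is shown by the smoothed Calabi--Croke spheres of \cite[Section 3.2]{MR}, and we extend that example to all dimensions.

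\begin{thm}\label{thm-sharp}
For every $n\geq2$ there is a metric of positive sectional curvature on $S^n$ such that no pair of points at distance $W_d$ is joined by fewer than $n+1$ simultaneously stationary minimizing geodesics.
\end{thm}

\subsection{The intrinsic width of arbitrary two-spheres}\label{ss-intro-intrinsic}

A closed geodesic is \emph{stable} if its Morse index is zero. The main intrinsic result of \cite{MR}, Theorem 1.8, assumes that $(S^2,g)$ has no stable closed geodesic. It concludes that $W_d$ is the lowest positive critical value, and that \emph{every} critical pair at that level is joined by two or three simultaneously stationary geodesics. A dumbbell shows that the first conclusion can fail without the hypothesis \cite[Section 3.3]{MR}. We find the form of this theorem that is valid for all metrics.

Call a closed geodesic \emph{split} if it is the union of two distinct minimizing geodesics with the same endpoints. Such a curve is simple. Let $\ell(g)$ be the infimum of the lengths of the stable split closed geodesics, with $\ell(g)=\infty$ if there are none. Two distinct points are \emph{mutually critical} if each is a critical point of the distance from the other, in the sense of Grove and Shiohama \cite{GS}. In the intrinsic case, every critical pair is mutually critical.

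\begin{thm}\label{thm-B}
Let $g$ be any Riemannian metric on $S^2$, and put
$$a_*=\min\{W_d(S^2,g),\ \ell(g)/2\}.$$
\begin{enumerate}
\item[(I)] The number $a_*$ is the lowest positive critical value of the distance. It is also the least distance between mutually critical points.
\item[(II)] Every mutually critical pair at distance $a_*$ is joined by two or three simultaneously stationary minimizing geodesics.
\item[(III)] Every split closed geodesic of length $2a_*$ has index at most one.
\end{enumerate}
\end{thm}

When there are no stable closed geodesics, $\ell(g)=\infty$ and we recover Theorems 1.8 and 1.10 of \cite{MR}. In general, the two conclusions of their Theorem 1.8 hold together \emph{if and only if} $\ell(g)\geq2W_d(S^2,g)$.

Two natural strengthenings of these results are false. One cannot replace ``some pair'' by ``every critical pair'' in Theorem \ref{thm-A}, and part (I) of Theorem \ref{thm-B} does not extend to higher dimensions.

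\begin{prop}\label{prop-ex}
\begin{enumerate}
\item[(a)] Some metric on $S^2$ has a critical pair at distance $W_d$ whose only simultaneously stationary set has five elements.
\item[(b)] For every $n\geq3$, some metric on $S^n$ has no stable closed geodesic and has a positive critical value below $W_d$.
\end{enumerate}
\end{prop}

To prove Theorem \ref{thm-A}, we lift $n$-parameter sweepouts to a closed manifold of weighted $(n+1)$-tuples of broken geodesics, where the weighted energy is smooth. Weighted sums of this kind are used to prove Sard theorems by Barbet, Dambrine, Daniilidis and Rifford \cite{BDDR}, and by M\'emoli and Wang \cite{MW}. The new point here is that the dimension of the sweepout bounds the number of summands. The total index is modelled on the index of min-type functions of Gershkovich and Rubinstein \cite{GR}.

For Theorem \ref{thm-B} we cut the sphere into lunes, as in \cite{MR}. The difficulty is that the contraction of a lune may now stop at a stable closed geodesic. We show that the shortest essential obstruction is split. Part of that argument adapts the classical proof that a shortest noncontractible loop has no shortcuts.

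\subsection*{Organization} Section \ref{sec-minmax} proves the results of Section \ref{ss-intro-embedded}, and Section \ref{sec-surface} proves those of Section \ref{ss-intro-intrinsic}.

\section{Sweepouts, critical pairs, and the min-max theorem}\label{sec-minmax}

\subsection{Lower bounds for the width}

For $n=2$, part (a) below is Remark 1.16 of \cite{MR}.

\begin{lemm}\label{lem-lower}
Let $\Sigma$ be an embedded $n$-sphere.
\begin{enumerate}
\item[(a)] If $\Psi:\Sigma\to\Sigma$ is continuous and has no fixed point, then every sweepout contains a pair $(x,\Psi(x))$. Hence $W_d(\Sigma)\geq\min_xD(x,\Psi(x))>0$.
\item[(b)] If there is a $\Lambda$-Lipschitz map of degree one from $(\Sigma,\dist)$ to the unit round sphere $S^n$, then $W_d(\Sigma)\geq\pi/\Lambda$.
\end{enumerate}
\end{lemm}

\begin{proof}
Identify $\Sigma$ with the unit sphere. If $\phi_2$ never agrees with $\Psi\circ\phi_1$, then both $\phi_1$ and $\phi_2$ are homotopic to $-\Psi\circ\phi_1$. So $\deg\phi_1+\deg\phi_2$ is even, and $\phi$ is not a sweepout. For (b), the image of a sweepout is a sweepout of the round sphere, and it contains an antipodal pair by (a).
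\end{proof}

\subsection{A localized min-max theorem}

Let $B$ be a finite simplicial complex of dimension $m$, and let $G$ be a continuous function on a closed manifold $Y$. An \emph{admissible family} is a nonempty set $\Pi$ of continuous maps $B\to Y$ that is closed under homotopy. Its min-max value is $W(G,\Pi)=\inf_{\phi\in\Pi}\max G\circ\phi$.

A sequence $\phi_j\in\Pi$ is \emph{minimizing} if $\max G\circ\phi_j\to W(G,\Pi)$. We then denote by $C(\{\phi_j\})$ the compact set of all limits $q=\lim_l\phi_{j_l}(b_l)$, with $j_l\to\infty$ and $b_l\in B$, such that $G(q)=W(G,\Pi)$.

Theorem \ref{thm-A} follows from Lemma \ref{lem-lower} and the next result, applied to the family of all sweepouts.

\begin{thm}\label{thm-local}
Let $\Sigma$ be any closed submanifold of a complete Riemannian manifold. Let $\Pi$ be an admissible family of maps $B\to P$, with $\dim B=m$ and $W(D,\Pi)>0$. For every minimizing sequence $\{\phi_j\}$, some pair in $C(\{\phi_j\})$ is joined by a set $\Gamma$ of at most $m+1$ simultaneously stationary minimizing geodesics with $\ind(\Gamma)\leq m$.
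\end{thm}

We will reduce it to its smooth counterpart. Statements of the following type are well known (see \cite{LS} and \cite{Gho}), and we include a short proof.

\begin{lemm}\label{lem-smooth}
If $G:Y\to\R$ is smooth, $\Pi$ is an admissible family of maps $B\to Y$, and $\{\psi_j\}$ is minimizing, then $C(\{\psi_j\})$ contains a critical point of $G$ of Morse index at most $m$.
\end{lemm}

\begin{proof}
Put $c=W(G,\Pi)$. We first find a critical point of index at most $m$ somewhere on the level $c$. Suppose that $G$ is a Morse function and that there is none. For small $\varepsilon>0$, the set $\{G\leq c+\varepsilon\}$ deformation retracts to $\{G\leq c-\varepsilon\}$ with cells of dimension greater than $m$ attached \cite[\S3]{Mil}. Every map from $B$ to the first set is therefore homotopic to a map into the second, which contradicts the definition of $c$. For general $G$, approximate in $C^2$ by Morse functions. The min-max values converge, and the upper bound on the index passes to limits of critical points.

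Now let $U$ be an open neighborhood of $K=C(\{\psi_j\})$. Choose a smooth $\eta:Y\to[0,1]$ that vanishes on an open neighborhood $U'$ of $K$ and equals one on a neighborhood of $Y\setminus U$. By the definition of $K$, there is $\delta>0$ such that, for large $j$, we have $G(\psi_j(b))\leq c-\delta$ whenever $\psi_j(b)\notin U'$. Consequently $W(G+t\eta,\Pi)=c$ for $0<t<\delta$.

By the first paragraph, $G+t\eta$ has a critical point $q_t$ of index at most $m$ on the level $c$. If $q_t\notin U$, then $c-t$ is a critical value of $G$. Sard's theorem thus gives a sequence $t\to0$ along which $q_t\in U$. A limit point is a critical point of $G$ in $\overline U$ of index at most $m$. The set of critical points of index at most $m$ is compact and $U$ is arbitrary, so this set meets $K$.
\end{proof}

\subsection{A smooth model for the squared distance}

In the setting of Theorem \ref{thm-local}, put $a=W(D,\Pi)$. Fix $R>\max_PD$, and an integer $N\geq2$ such that $2R/\sqrt N$ is less than the injectivity radius of $M$ at all points within distance $2R$ of $\Sigma$. For $p=(x,y)\in P$ and $z=(z^1,\dots,z^{N-1})\in Z=M^{N-1}$, let
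$$E(p,z)=N\sum_{l=0}^{N-1}\dist(z^l,z^{l+1})^2,\qquad z^0=x,\quad z^N=y.$$
This function is smooth on $\{E<4R^2\}$. For a smooth curve $\gamma:[0,a]\to M$, write
$$z(\gamma)=\big(\gamma(la/N)\big)_{0<l<N},\qquad\mathcal E(\gamma)=a\int_0^a|\gamma'|^2\,ds.$$

Embed $Z$ in some $\R^e$, and let $\pi$ be the projection of a tubular neighborhood onto $Z$. Take a smooth nondecreasing function $\chi$ with $\chi(t)=t$ for $t\leq R^2$ and with $\chi$ constant on $[2R^2,\infty)$. Define
$$F(p,z)=\chi\big(E(p,\pi z)+\Lambda|z-\pi z|^2\big).$$
For large $\Lambda$, this equals $\chi(2R^2)$ whenever $z$ is outside a certain compact subset of the tubular neighborhood. So $F$ extends by that constant to a smooth function on $P\times S^e$, where $S^e=\R^e\cup\{\infty\}$. The Cauchy--Schwarz inequality gives two properties.
\begin{enumerate}
\item[(F1)] $F(p,z)\geq D(p)^2$, with equality exactly when $z=z(\gamma)$ for a constant speed minimizing geodesic $\gamma$ with endpoints $p$.
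\item[(F2)] $F(p,z(\gamma))\leq\mathcal E(\gamma)$ if $\gamma$ has endpoints $p$ and $\mathcal E(\gamma)<R^2$.
\end{enumerate}

On the closed manifold $Y=P\times(S^e)^{m+1}\times S^m$, consider the smooth function
$$G(p,z_0,\dots,z_m,\mu)=\sum_{i=0}^m\mu_i^2\,F(p,z_i).$$
By (F1), $G(p,z_0,\dots,z_m,\mu)\geq D(p)^2$.

\begin{lemm}\label{lem-lift}
For every continuous $\phi:B\to P$ and every $\varepsilon>0$, there is a continuous $\psi:B\to Y$ with first component $\phi$ such that $G\circ\psi\leq(D\circ\phi)^2+\varepsilon$.
\end{lemm}

\begin{proof}
By (F1), the open sets
$$U_z=\{b\in B:F(\phi(b),z)<D(\phi(b))^2+\varepsilon\},\qquad z\in\R^e,$$
cover $B$. Pass to an iterated barycentric subdivision in which the star of each vertex $v$ lies in some $U_{z_v}$. Each vertex is the barycenter of a simplex of the previous subdivision, and we color it by the dimension of that simplex. The colors are $0,\dots,m$, and adjacent vertices have different colors.

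Let $t_v$ be the barycentric coordinate of $v$, and let $C_v=\{t_v\geq1/(m+2)\}\subset U_{z_v}$. The compact sets $C_v$ of a given color $i$ are pairwise disjoint. By Tietze's theorem, there is a continuous $z_i:B\to\R^e$ that equals $z_v$ on each of them. Put
$$\tilde\mu_i=\sum_{v\text{ of color }i}\max\Big\{t_v-\frac1{m+2},\,0\Big\}.$$
At each point some $t_v$ is at least $1/(m+1)$, so $\mu=\tilde\mu/|\tilde\mu|$ is a continuous map to $S^m$. If $\mu_i(b)\neq0$, then $b\in U_{z_i(b)}$. Hence $\psi=(\phi,z_0,\dots,z_m,\mu)$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}

Let $\widehat\Pi$ be the family of maps $B\to Y$ whose first component belongs to $\Pi$. It is admissible. Let $\psi_j$ be the lift of $\phi_j$ given by Lemma \ref{lem-lift} with $\varepsilon=1/j$. Then $W(G,\widehat\Pi)=a^2$ and $\{\psi_j\}$ is minimizing. Lemma \ref{lem-smooth} yields a critical point
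$$q=(p,z_0,\dots,z_m,\mu)\in C(\{\psi_j\})$$
of $G$ of index at most $m$.

Since $0\leq G\circ\psi_j-(D\circ\phi_j)^2\leq1/j$, we have $D(p)^2=G(q)=a^2$ and $p\in C(\{\phi_j\})$. By (F1), each $z_i$ with $\mu_i\neq0$ comes from a minimizing geodesic with endpoints $p$. Let $\gamma_1,\dots,\gamma_k$ be the distinct geodesics obtained in this way, so that $k\leq m+1$. Let $c_\alpha$ be the sum of the $\mu_i^2$ with $z_i=z(\gamma_\alpha)$.

Given $V\in\mathcal V$ with boundary value $w$, let $p(t)$ be the geodesic of $\Sigma\times\Sigma$ with $p(0)=p$ and $p'(0)=w$. Choose smooth variations $\gamma_\alpha^t$ with variational fields $V_\alpha$ and endpoints $p(t)$. If $\mu_i\neq0$ and $z_i=z(\gamma_\alpha)$, put $z_i(t)=z(\gamma_\alpha^t)$. Keep the other $z_i$ fixed.

\textbf{Claim 1:} The $\gamma_\alpha$ are simultaneously stationary with weights $c_\alpha$.

By (F2), $G(p(t),z_0(t),\dots,z_m(t),\mu)\leq\sum c_\alpha\mathcal E(\gamma^t_\alpha)$ for small $|t|$, with equality at $t=0$. The two sides therefore have the same derivative at $t=0$. As $q$ is critical, this gives $0=2a\sum c_\alpha\lambda_\alpha(V)$. Since $w$ is arbitrary, the claim follows.

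\textbf{Claim 2:} The resulting weighted set $\Gamma$ satisfies $\ind(\Gamma)\leq m$.

Before choosing the variations, replace each tangential component $g(V_\alpha,\gamma_\alpha')$ by the affine function with the same boundary values. This operation is linear in $V$ and changes neither $w$ nor $\mathcal Q(V)$. The new tangential component has derivative $\lambda_\alpha(V)/a$.

We now vary the weights as well. Fix $\beta>0$. For $\mu_i\neq0$ and $z_i=z(\gamma_\alpha)$, put
$$\mu_i(t)=\mu_i\sqrt{1-\beta t\lambda_\alpha(V)},$$
and keep the other $\mu_i$ equal to zero. By Claim 1, $\mu(t)\in S^m$. We obtain a curve $q(t)$ in $Y$ whose velocity $\xi(V)=q'(0)$ depends linearly on $V$. By (F2),
$$G(q(t))\leq\sum_\alpha c_\alpha\big(1-\beta t\lambda_\alpha(V)\big)\,\mathcal E(\gamma_\alpha^t),$$
with equality at $t=0$. Comparing second derivatives, and using the first and second variation formulas for the energy, we get
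\begin{equation}\label{eq-hess}
\frac1{2a}\operatorname{Hess}_qG(\xi(V),\xi(V))\leq\mathcal Q(V)-\Big(2\beta-\frac1a\Big)\sum_\alpha c_\alpha\lambda_\alpha(V)^2.
\end{equation}

Let $\mathcal W\subset\mathcal V_0$ be a finite dimensional subspace on which $\mathcal Q$ is negative definite. Let $\mathcal U\subset\mathcal V$ be a subspace that $V\mapsto w$ maps isomorphically onto $\operatorname{span}\{\nu^T_{\gamma_\alpha}\}$. On $\mathcal U\oplus\mathcal W$, the form $\sum c_\alpha\lambda_\alpha^2$ is nonnegative and its kernel is $\mathcal W$. For large $\beta$, the right side of \eqref{eq-hess} is therefore negative definite on $\mathcal U\oplus\mathcal W$. So $\xi$ is injective on this space, and $\operatorname{Hess}_qG$ is negative definite on its image. Hence $\dim\mathcal U+\dim\mathcal W\leq m$. This proves Claim 2 and the theorem. \qed

\begin{rmk}
If $f:S^m\to\Sigma$ is not null-homotopic, the homotopy class of $b\mapsto(f(b),x_0)$ has positive min-max value, because uniformly close maps are homotopic. Thus every closed submanifold with $\pi_m(\Sigma)\neq0$ has a critical pair joined by at most $m+1$ simultaneously stationary geodesics.
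\end{rmk}

\subsection{Example: the smoothed double of a simplex}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $u_0,\dots,u_n\in\R^n$ be the vertices of a regular simplex inscribed in the unit sphere. Any $n$ of them are linearly independent, and no two are opposite. The simplex $T=\{z:\langle z,u_i\rangle\leq1\text{ for all }i\}$ has inradius one. For large $j$, let
$$\Sigma_j=\Big\{(z,t)\in\R^n\times\R:\ j^2t^2+\sum_{i=0}^ne^{j(\langle z,u_i\rangle-1)}=1\Big\},$$
with its intrinsic distance $\dist_j$. The defining function has positive definite Hessian, so $\Sigma_j$ is a sphere of positive sectional curvature. It is the union of two sheets, the graphs of $\pm f_j$, where $f_j$ is concave on a convex body $T_j\subset T$. We have $0\leq f_j\leq1/j$ and $T_j\to T$, and $f_j\to0$ smoothly on compact subsets of $\interior T$.

The projection $p\mapsto\bar p$ to $\R^n$ does not increase lengths. By concavity, lifting a segment of $T_j$ to either sheet increases its length by at most $2/j$. Thus, with uniform errors,
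\begin{equation}\label{eq-double}
\dist_j(p,q)=o(1)+\begin{cases}|\bar p-\bar q|&\text{on the same sheet,}\\ \min_{z\in\partial T}\big(|\bar p-z|+|z-\bar q|\big)&\text{on opposite sheets.}\end{cases}
\end{equation}

The fold $(z,t)\mapsto(z,-|t|)$ has degree zero, so together with the identity it forms a sweepout. Hence $W_d(\Sigma_j)\leq2+o(1)$. Next, let $\Psi(p)$ be the other point of $\Sigma_j$ on the line through $p$ and the origin. The points $p$ and $q=\Psi(p)$ lie on opposite sheets, and $0\in[\bar p,\bar q]$. So $|\bar p-z|+|z-\bar q|\geq|z|\geq1$ for $z\in\partial T$, and Lemma \ref{lem-lower} gives $W_d(\Sigma_j)\geq1-o(1)$.

Suppose that, for infinitely many $j$, points $x_j,y_j$ at distance $W_d(\Sigma_j)$ are joined by $k\leq n$ simultaneously stationary geodesics $\gamma_{j,\alpha}$. After passing to a subsequence, $k$ is constant, $\bar x_j\to x$, $\bar y_j\to y$, $W_d(\Sigma_j)\to a\in[1,2]$, and the weights converge to numbers $c_\alpha\geq0$ with sum one.

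\textbf{Claim:} $a>|x-y|$.

Every minimizing geodesic from $x_j$ to a point $q$ makes an angle of at most $\pi/2$ with some $\gamma_{j,\alpha}$, and the same holds at $y_j$. Toponogov's hinge comparison gives
$$|\dist_j(q,x_j)^2-\dist_j(q,y_j)^2|\leq\dist_j(x_j,y_j)^2.$$
Taking $q$ on the common boundary of the sheets, we obtain $\big||z-x|^2-|z-y|^2\big|\leq a^2$ for all $z\in\partial T$. If $a=|x-y|$, this says that $T$ lies in a slab of width $a\leq2$. That slab would touch the inscribed unit ball at two opposite points of $\partial T$, so two of the $u_i$ would be opposite. This proves the claim.

By the claim and \eqref{eq-double}, $x_j$ and $y_j$ lie on opposite sheets for large $j$. Moreover $a=\min_{z\in\partial T}(|x-z|+|z-y|)$, and so $x,y\in\interior T$. The solid ellipsoid $S=\{z:|x-z|+|z-y|\leq a\}$ is then nondegenerate and contained in $T$.

Each $\gamma_{j,\alpha}$ crosses the common boundary of the sheets. Along a subsequence, its projection converges to a broken line $xz_\alpha y$ of length $a$, with $z_\alpha\in\partial S\cap\partial T$. Near $x$ and $y$ the metrics converge smoothly to the flat one. The inward unit tangents at the two ends therefore converge to
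$$v_\alpha=\frac{z_\alpha-x}{|z_\alpha-x|}\qquad\text{and}\qquad w_\alpha=\frac{z_\alpha-y}{|z_\alpha-y|}.$$
The vector $v_\alpha+w_\alpha$ is a nonzero outward normal of $S$ at $z_\alpha$, so it is a positive multiple of some $u_i$. Stationarity gives $\sum c_\alpha(v_\alpha+w_\alpha)=0$ in the limit. This is a nontrivial linear relation among at most $n$ of the $u_i$, a contradiction. Hence $\Sigma_j$ has the stated property for all large $j$.
\end{proof}

\section{Width of 2-spheres with arbitrary metrics}\label{sec-surface}

Until Section \ref{ss-higher}, we take $\Sigma=M=(S^2,g)$. If $\ell(g)$ is finite, it is attained. Indeed, the lengths of closed geodesics are bounded away from zero, and being stable and split is preserved under smooth limits. In that case $\ell(g)/2$ is a critical value.

\subsection{Thin discs}

Fix $a>0$ and let $P_a=\{D<a\}\subset P$. By a \emph{disc} we mean a closed region of $S^2$ bounded by a piecewise smooth simple closed curve without cusps. If $\Delta$ is a disc with $L(\partial\Delta)<2a$ and $q\in\partial\Delta$, then $p\mapsto(p,q)$ is a map of pairs $(\Delta,\partial\Delta)\to(P,P_a)$.

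\begin{defi}
A disc $\Delta$ with $L(\partial\Delta)<2a$ is thin if this map is homotopic, as a map of pairs, to a map into $P_a$.
\end{defi}

Sliding $q$ along $\partial\Delta$ shows that the choice of $q$ is irrelevant. By the compression criterion \cite[Section 4.1]{Hat}, the homotopy can be taken relative to $\partial\Delta$, and thinness means that the map represents the trivial element of $\pi_2(P,P_a,(q,q))$.

\begin{lemm}\label{lem-thin}
The following hold for discs with boundary length less than $2a$.
\begin{enumerate}
\item[(a)] A disc of diameter less than $a$ is thin.
\item[(b)] Thinness is preserved by isotopies through such discs.
\item[(c)] If an arc divides $\Delta$ into $\Delta_1$ and $\Delta_2$, and two of these three discs are thin, then so is the third.
\item[(d)] If both sides of a simple closed curve are thin, then $W_d(S^2,g)<a$.
\end{enumerate}
\end{lemm}

\begin{proof}
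Part (a) is immediate. For (b), an isotopy $h_t$ gives the homotopy of pairs $p\mapsto(h_t(p),h_t(q))$. For (c), let $q$ be an endpoint of the arc. The class of $\Delta$ in the group $\pi_2(P,P_a,(q,q))$ is then the product of the classes of $\Delta_1$ and $\Delta_2$. For (d), compress the sweepout $p\mapsto(p,q)$ into $P_a$ on both sides, keeping it fixed on the curve.
\end{proof}

\subsection{Contracting a lune}

A \emph{convex lune of side $a$} is a disc bounded by two distinct minimizing geodesics $\gamma_1,\gamma_2$ of length $a$ from $x$ to $y$, whose interior angles at $x$ and $y$ are at most $\pi$.

We use Grayson's theorem \cite[Theorem 0.1]{Gra}. On a closed surface, the curve shortening flow of a smooth simple closed curve stays simple. Either it converges to a point in finite time, or it exists for all time and its curvature tends smoothly to zero. In the second case it subconverges smoothly to a closed geodesic.

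On $S^2$, a closed geodesic that is a smooth limit of simple closed curves is simple. Indeed, it has no transverse self-intersection, and a simple closed curve winds at most once around an annulus.

The following proposition is the key step.

\begin{prop}\label{prop-key}
Suppose that $\ell(g)\geq2a$, and let $\Omega$ be a convex lune of side $a$. Then every disc in $\interior\Omega$ with boundary length less than $2a$ is thin.
\end{prop}

\begin{proof}
For a simple closed curve $\alpha\subset\Omega$, let $\Delta(\alpha)$ be the disc that it bounds in $\Omega$. Call $\alpha$ \emph{essential} if $\alpha\subset\interior\Omega$, $L(\alpha)<2a$, and $\Delta(\alpha)$ is not thin. Assume, for a contradiction, that an essential curve exists.

\textbf{Claim 1:} There is a shortest essential curve $\sigma$, and it is a stable simple closed geodesic.

Let $\alpha$ be essential. By Lemma \ref{lem-thin}(b), we may round its corners without increasing its length. Its curve shortening flow $\alpha_t$ stays in $\interior\Omega$. Indeed, a smooth curve in $\Omega$ cannot pass through a corner of angle less than $\pi$. Near any other point, $\partial\Omega$ is a geodesic, and the strong maximum principle excludes a first contact. All $\alpha_t$ are essential by Lemma \ref{lem-thin}(b), so by Lemma \ref{lem-thin}(a) the flow does not converge to a point. It therefore subconverges to a simple closed geodesic in $\Omega$ of length at most $L(\alpha)$.

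A closed geodesic in $\Omega$ that touches $\partial\Omega$ contains $\gamma_1$ or $\gamma_2$. It then passes through $x$ and $y$, and has length at least $2a$. So our limit lies in $\interior\Omega$, and it is essential by Lemma \ref{lem-thin}(b).

For the same reasons, the essential simple closed geodesics of length at most $L(\alpha)$ form a compact set. Let $\sigma$ be a shortest one. By the flow argument, it is shortest among all essential curves. Its small perturbations are essential, so it is stable. This proves Claim 1.

Since $L(\sigma)<2a\leq\ell(g)$, the geodesic $\sigma$ is not split. For $p\in\sigma$, let $p^*$ be the point such that $p$ and $p^*$ divide $\sigma$ into arcs of equal length. Then
$$\dist(p,p^*)<L(\sigma)/2<a\qquad\text{for all }p\in\sigma.$$

\textbf{Claim 2:} Every minimizing geodesic $\beta$ from $p$ to $p^*$ avoids $x$ and $y$, and crosses each of $\gamma_1$ and $\gamma_2$ exactly once, transversally.

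Suppose first that $\beta\subset\interior\Omega$. It is not an arc of $\sigma$, so it meets $\sigma$ transversally, in finitely many points. Since $L(\beta)<L(\sigma)/2$, some subarc $\beta_0$ between consecutive intersection points is shorter than both arcs of $\sigma$ with the same endpoints. The graph $\sigma\cup\beta_0$ contains three simple closed curves, namely $\sigma$ and two shorter ones. The two shorter curves bound thin discs in $\Omega$, by Claim 1. One of the three discs is divided by an arc into the other two. So $\Delta(\sigma)$ is thin by Lemma \ref{lem-thin}(c), a contradiction. Hence $\beta$ meets $\partial\Omega$.

The endpoints of $\beta$ are not on $\gamma_i$. If $\beta$ were tangent to $\gamma_i$, it would therefore contain $\gamma_i$, which is impossible because $L(\beta)<a$. A subarc between two interior points of $\beta$ is the unique minimizing geodesic joining them. It follows that $\beta$ meets each $\gamma_i$ at most once.

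If $\beta$ passed through $x$, it would thus lie in $\interior\Omega$ except at $x$. Two opposite vectors would then lie in an open sector of angle at most $\pi$, which is impossible. The same applies to $y$. Finally, the number of crossings with $\partial\Omega$ is even and positive. This proves Claim 2.

Let $A$ be the set of $p\in\sigma$ for which some minimizing geodesic from $p$ to $p^*$ leaves $\Omega$ through $\gamma_1$ and returns through $\gamma_2$. The set $A$ is closed, because a limit of such geodesics also satisfies Claim 2, and transverse crossings persist under perturbation. Reversing a geodesic exchanges the order of its crossings. So Claim 2 gives $\sigma=A\cup A^*$, where $A^*=\{p^*:p\in A\}$. As $\sigma$ is connected, there is a point $p\in A\cap A^*$.

We obtain minimizing geodesics $\beta_1$ from $p$ to $p^*$ and $\beta_2$ from $p^*$ to $p$, both of which leave $\Omega$ through $\gamma_1$. Neither is the reverse of the other, so they meet only at their endpoints. Their concatenation is an oriented Jordan curve that crosses $\gamma_1$ exactly twice, both times in the same direction. But the arc $\gamma_1$ alternately enters and leaves the region to the left of a Jordan curve, so consecutive crossings have opposite signs. This contradiction finishes the proof.
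\end{proof}

\begin{lemm}\label{lem-lune}
Suppose that $\ell(g)\geq2a$. Let $\Omega$ be a convex lune of side $a$, with vertices $x$ and $y$, whose boundary is not a stable closed geodesic. Then the map $p\in\Omega\mapsto(p,x)$ is homotopic, relative to $\partial\Omega$, to a map into $P_a\cup\{(y,x)\}$.
\end{lemm}

\begin{proof}
There is an isotopy $h_t:\Omega\to\Omega$ of embeddings, $0\leq t\leq1$, with $h_0=\mathrm{id}$, $h_1(\Omega)\subset\interior\Omega$, and $L(h_t(\partial\Omega))<2a$ for $t>0$. If $\Omega$ has a corner of angle less than $\pi$, cut it off by short geodesic chords, and then push the shortened curve slightly inwards. Otherwise $\partial\Omega$ is an unstable closed geodesic, and we push it inwards with speed given by a positive first eigenfunction of its Jacobi operator.

Regard $\Omega$ as the union of a collar $\partial\Omega\times[0,1]$ and an inner copy of $\Omega$. Relative to the boundary, $p\mapsto(p,x)$ is homotopic to the map given by $(h_t(p),h_t(x))$ on the collar and by $(h_1(p),h_1(x))$ on the inner copy. On the collar, the values lie in $P_a$ for $t>0$, and also for $t=0$ unless $p=y$. By Proposition \ref{prop-key}, the map on the inner copy can be compressed into $P_a$ relative to its boundary.
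\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}

Let $x$ and $y$ be mutually critical, with $a=\dist(x,y)\leq a_*$. In particular $\ell(g)\geq2a$. Choose finitely many minimizing geodesics from $x$ to $y$ whose initial vectors have the origin in their convex hull, and whose final vectors do as well. They divide $S^2$ into convex lunes of side $a$.

If one of these lunes is bounded by a stable closed geodesic, then $\ell(g)\leq2a$. So $a=a_*$, and the two sides of that lune are simultaneously stationary.

Otherwise, apply Lemma \ref{lem-lune} in every lune. This deforms $p\mapsto(p,x)$ to a sweepout $\phi$ with values in $P_a\cup\{(y,x)\}$. Hence $W_d\leq a$, and so $a=a_*=W_d$. The constant sequence $\phi_j=\phi$ is minimizing, and $C(\{\phi_j\})=\{(y,x)\}$. By Theorem \ref{thm-local}, the points $x$ and $y$ are joined by at most three simultaneously stationary geodesics. There are at least two, since $\Sigma=M$.

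This proves (II), and shows that no mutually critical pair is at distance less than $a_*$. The number $W_d$ is a critical value by Theorem \ref{thm-A}, and so is $\ell(g)/2$ when it is finite. Part (I) follows.

For (III) we use a two-parameter variation, as in the proof of Theorem 1.10 of \cite{MR}. Put $a=a_*$, and suppose that a split closed geodesic $\gamma$ of length $2a$ has index at least two. Its two sides $\Omega^\pm$ are convex lunes of side $a$. Let $u_1>0$ and $u_2$ be the first two eigenfunctions of its Jacobi operator. The second variation is negative definite on their span. For small $\varepsilon>0$, the normal graphs $\gamma^\theta$ of
$$\varepsilon(u_1\cos\theta+u_2\sin\theta),\qquad0\leq\theta\leq\pi,$$
thus form an isotopy of simple closed curves of length less than $2a$. We have $\gamma^0\subset\interior\Omega^+$ and $\gamma^\pi\subset\interior\Omega^-$. By Proposition \ref{prop-key}, the positive side of $\gamma^0$ and the negative side of $\gamma^\pi$ are thin. By Lemma \ref{lem-thin}(b), both sides of $\gamma^0$ are thin. Lemma \ref{lem-thin}(d) then gives $W_d<a_*$, a contradiction. \qed

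\subsection{Example: five geodesics at the level of the width}

\begin{proof}[Proof of Proposition \ref{prop-ex}(a)]
Let $h$ be an orientation preserving diffeomorphism of the circle that sends the angles
$$0,\ \pm\pi/2,\ \pm2\pi/3\qquad\text{to}\qquad0,\ \pm\pi/3,\ \pm5\pi/6,$$
respectively. For $0<r<1$, consider $g=dr^2+\rho(r,\theta)^2d\theta^2$, where $\rho$ is smooth and positive, $\rho=r$ for $r\leq1/3$, and $\rho=(1-r)h'(\theta)$ for $r\geq2/3$. This extends to a smooth metric on a sphere with poles $x=\{r=0\}$ and $y=\{r=1\}$. The caps of radius $1/3$ around the poles are flat, with polar coordinates $(r,\theta)$ and $(1-r,h(\theta))$. The meridians are exactly the minimizing geodesics from $x$ to $y$.

Let $\gamma_0,\gamma_{\pm1},\gamma_{\pm2}$ be the meridians $\theta=0,\pm\pi/2,\pm2\pi/3$. Choose a smooth function $\zeta\geq0$, supported in $\{1/3\leq r\leq2/3\}$, that vanishes identically on these five meridians and on no other. Put $g_s=(1+s\zeta)g$. For every $s>0$ we have $\dist_{g_s}(x,y)=1$, and the five $\gamma_i$ are the only minimizing geodesics from $x$ to $y$.

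Consider a linear relation $\sum c_i\nu_{\gamma_i}=0$. Its sine components at the two poles are
$$(c_1-c_{-1})+\tfrac{\sqrt3}2(c_2-c_{-2})=0,\qquad\tfrac{\sqrt3}2(c_1-c_{-1})+\tfrac12(c_2-c_{-2})=0.$$
They are equivalent to $c_{-1}=c_1$ and $c_{-2}=c_2$. The cosine components then read $c_0=c_2$ and $c_0+c_1=\sqrt3\,c_2$. Up to scaling there is exactly one relation, with $(c_0,c_{\pm1},c_{\pm2})=(1,\sqrt3-1,1)$. So the five geodesics are simultaneously stationary, and no proper subset is.

It remains to choose $s>0$ with $W_d(g_s)=1$. The angles between consecutive $\gamma_i$ at $y$ are at most $\pi/2$. A point at distance $t\leq1/3$ from $y$ can thus be reached from $x$ by following some $\gamma_i$ and then a circle around $y$, along a path of length at most $1-t+\pi t/4\leq1$. Every other point is within distance $\frac23\sqrt{1+s\max\zeta}$ of $x$. The sweepout $p\mapsto(p,x)$ therefore shows that $W_d(g_s)\leq1$ for small $s$.

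On the other hand, fix a smooth map of degree one to the round sphere that is constant outside a closed disc on which $\zeta>0$. Its Lipschitz constant with respect to $g_s$ is $O(s^{-1/2})$, so $W_d(g_s)\to\infty$ by Lemma \ref{lem-lower}(b). The width depends continuously on $s$, since the distance does so uniformly. Hence $W_d(g_s)=1$ for some $s>0$.
\end{proof}

\subsection{Example: dumbbells in higher dimensions}\label{ss-higher}

\begin{proof}[Proof of Proposition \ref{prop-ex}(b)]
Let $n\geq3$, and let $g$ be a metric on $S^n\subset\R^{n+1}$ that is invariant under the action of $O(n)$ on the first $n$ coordinates. We claim that $g$ has no stable closed geodesic.

Up to an isometry, a closed geodesic $\gamma$ lies in the totally geodesic two-sphere $\{x_3=\dots=x_n=0\}$. After rotating the $x_1x_2$-plane, we may assume that $x_1$ vanishes at some point of $\gamma$, but not identically. The Killing field $x_1\partial_3-x_3\partial_1$ restricts to the nontrivial periodic Jacobi field $x_1\partial_3$ along $\gamma$. The zeros of $x_1\circ\gamma$ are therefore simple, and by periodicity there are at least two of them. So a proper subarc of $\gamma$ joins conjugate points, and $\gamma$ is unstable.

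Now choose such a metric that contains a unit round hemisphere and a cylinder $S^{n-1}(\delta)\times[-1,1]$, with $\pi\delta<1$. Antipodal points of the middle slice of the cylinder form a critical pair at distance $\pi\delta$. Doubling the polar radius on the hemisphere, and collapsing the rest of the manifold to a point, gives a $2$-Lipschitz map of degree one to the unit sphere. By Lemma \ref{lem-lower}(b), $W_d\geq\pi/2>\pi\delta$.
\end{proof}

\end{document}
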